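# Intrinsic chirality and the symmetries of arbitrary graphs in the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite graph we determine which groups of automorphisms are induced, with prescribed effect on orientation, by homeomorphisms of $S^3$ preserving some embedding. They are the equivariant sums, along at most two vertices, of orthogonal actions and actions on bundles of parallel edges. This gives a combinatorial characterization of all intrinsically chiral graphs. We prove that the Wu invariant detects every intrinsically chiral 3-connected graph, and that recognizing intrinsic chirality is coNP-complete, even in maximum degree three.

## 1. Introduction

Graphs are finite and loopless. They may be disconnected and may have multiple edges. We regard them as 1-complexes, so an inverted edge has a fixed midpoint. Embeddings are tame unless stated otherwise.

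An embedding in $S^3$ is *achiral* if some orientation-reversing homeomorphism preserves it and induces a graph automorphism. A graph with no achiral embedding is *intrinsically chiral*. The basic problem, which comes from stereochemistry, is to say which graphs these are. More generally, one asks which symmetries of an abstract graph can be realized in space.

### Previous work

Intrinsic chirality has been settled for Möbius ladders [F1], complete graphs [FW], complete multipartite graphs [FF] and simple graphs with at most twelve edges [CKN]. Flapan, Fletcher and Nikkuni [FFN] proved particular graphs intrinsically chiral using invariants derived from the Wu invariant.

The main general tool is Flapan's rigidity theorem [F2]: a realizable automorphism of a 3-connected graph is realizable by a periodic homeomorphism. The same paper shows that nonplanar graphs with no involution are intrinsically chiral. Flapan, Naimi, Pommersheim and Tamvakis [FNPT] extended rigidity to groups of orientation-preserving symmetries of 3-connected graphs. For general graphs they restricted the composition factors of such groups. Flapan and Yu [FY] extended rigidity to embeddings without splitting spheres, and showed that it fails in general.

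To my knowledge, neither a characterization nor a decision procedure was known for arbitrary graphs.

### Results

A *signed action* on $G$ is an action of a finite group $H$ by automorphisms, not necessarily faithful, together with a homomorphism $\varepsilon:H\to\{\pm1\}$.

- It is *realizable* if there is one embedding of $G$ on which every $h\in H$ is induced by a homeomorphism of $S^3$ of degree $\varepsilon(h)$. These homeomorphisms need not be periodic or form a group.
- It is *orthogonal* if $G$ has an embedding that is equivariant for a homomorphism $\rho:H\to O(4)$ with $\det\rho=\varepsilon$.

A graph is *2-connected* if it is connected, has at least two edges and has no cut vertex. A *bond* is a 2-connected graph with two vertices.

A *splitting* of a 2-connected graph is a family of 2-connected graphs, the *pieces*, indexed by the nodes of a finite tree. For each edge of the tree, an edge of one adjacent piece is identified with an edge of the other, and no edge is used twice. Gluing the pieces and deleting the interiors of the identified edges must give the original graph. The one-piece splitting is allowed.

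A splitting of an arbitrary graph is a splitting of each block that has at least two edges. It is *invariant* if the action on these blocks comes from an action on the disjoint union of the pieces that respects the identifications.

**Theorem 1.** *A signed action on a graph is realizable if and only if the graph has an invariant splitting in which every piece either is a bond or is acted on orthogonally by its stabilizer.*

For chirality the criterion becomes purely combinatorial. Let $\alpha$ be an automorphism of a graph $P$ whose order $n$ is a power of $2$. Let $S$ be the set of points of $P$ of period less than $n$. A *linear forest* is a finite, possibly empty, disjoint union of arcs and points. We define four types of $\alpha$.

- **(M)** *Mirror:* $n\le2$, $\operatorname{Fix}\alpha$ is planar, and no component of $P-\operatorname{Fix}\alpha$ is invariant.
- **(I)** *Inversion:* $n=2$ and $\alpha$ has at most two fixed points.
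- **(R)** *Rotary reflection:* $n\ge4$, $\alpha$ has at most two fixed points, $\alpha^2$ is the identity on $S$, and $S$ is either a linear forest or a circle containing a fixed point.
- **(T)** *Turn:* all points of $S$ have the same period, and $S$ is a linear forest or a circle.

**Theorem 2.** *A graph has an achiral embedding if and only if it has an automorphism $\sigma$ of order $2^j$, $j\geq0$, and a $\sigma$-invariant splitting such that every piece $P$ other than a cycle or a bond satisfies the following.*

1. *If $\sigma P=P$, then $\sigma|_P$ has type (M), (I) or (R).*
2. *If $P$ has period $k>1$, then $\sigma^k|_P$ has type (T).*

The three families of [FF] correspond to types (R), (I) and (M). For 3-connected graphs, Theorem 2 is a short deduction from [F2]. The general case does not reduce to testing Tutte's 3-connected components. For example, double one edge of $K_5$. Exchanging the twin edges has type (M), but it induces the identity on the component $K_5$, which cannot be realized with degree $-1$.

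Next, let $X=\{(x,y)\in G\times G:x\ne y\}$. An embedding $f:G\to\mathbb R^3$, possibly wild, has a Gauss map and a *Wu class*
$$\varphi_f(x,y)=\frac{f(x)-f(y)}{|f(x)-f(y)|},\qquad u(f)=\varphi_f^*[S^2]\in H^2(X;\mathbb Z).$$
Taking the mirror image changes the sign of $u(f)$.

**Theorem 3.** *For a simple 3-connected graph $G$, the following are equivalent.*

*(a) $G$ has an achiral embedding.*

*(b) $u(f\circ\sigma)=-u(f)$ for some automorphism $\sigma$ and some embedding $f$, possibly wild.*

*(c) $G$ has an automorphism of type (M), (I) or (R).*

The usual skew-symmetric Wu invariant maps to $2u(f)$, and $H^2(X;\mathbb Z)$ is torsion-free [KP]. So that invariant determines $u(f)$. It is in turn determined by linking numbers and Simon invariants [Ta, ST]. Hence, *if a 3-connected graph is intrinsically chiral, these elementary invariants distinguish every embedding from its mirror image under every relabelling.* No embedding is even homologous to its mirror image in the sense of [Ta]. The proof of Theorem 3 uses no 3-manifold theory.

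**Theorem 4.** *Deciding whether a graph is intrinsically chiral is coNP-complete. It remains so for connected simple graphs of maximum degree three.*

### Tools

We use the following published results.

**(A) Torus decomposition** (Jaco–Shalen, Johannson; see [Ha]). A compact orientable irreducible 3-manifold has a minimal family of disjoint incompressible tori cutting it into atoroidal or Seifert pieces. The family is unique up to isotopy, and every incompressible torus can be isotoped off it. If the boundary is a nonempty union of incompressible tori, the family can be chosen invariant under a given smooth involution [MS, Theorem 8.6].

**(B) Hyperbolization and rigidity** (Thurston, Mostow–Prasad, Waldhausen; see [Th, To]). If such a manifold with torus boundary is atoroidal and not Seifert, its interior has a complete hyperbolic metric of finite volume. The metric can be chosen invariant under a given smooth involution. Every homeomorphism is isotopic to an isometry, and homotopic isometries are equal.

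**(C) Linearization** [DL]. Every smooth finite group action on $S^3$ is conjugate to an orthogonal action.

**(D) Degree-one maps** ([Ro] with Perelman's geometrization theorem). In any infinite sequence $N_1\to N_2\to\cdots$ of degree-one maps of closed oriented 3-manifolds, some map induces an isomorphism of fundamental groups.

Splitting along spheres, replacing knot exteriors by solid tori and applying Mostow rigidity are ideas from [F2, FNPT]. The new ingredients in Theorem 1 are a canonical reduction of embeddings (Lemma 6) and an induction that cuts the abstract graph while preserving realizability in both directions (Lemmas 5 and 7).

## 2. Sums of embeddings

Let $\mathcal E(G)$ be the set of embeddings of $G$ up to orientation-preserving homeomorphisms of $S^3$ that match corresponding vertices and edges. We use PL or smooth representatives as convenient.

A signed action gives an action on $\mathcal E(G)$: the class $h\cdot f$ is $f\circ h^{-1}$, mirrored if $\varepsilon(h)=-1$. Realizability means exactly that $H$ fixes a point of $\mathcal E(G)$.

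**Lemma 5.** *Suppose $G$ has an invariant splitting in which the stabilizer of each piece acts realizably. Then the action on $G$ is realizable.*

*Proof.* We use three kinds of standard ball for an embedded graph:

- a small ball missing the graph;
- the cone from a vertex over a small disk in its link sphere, where the disk misses the graph;
- a thin spindle around an edge, meeting the graph in that edge and having its endpoints on the boundary.

A labelled system of such balls, meeting one another only at vertices, is unique up to isotopy fixing the graph. This follows from uniqueness of regular neighbourhoods, because the graph complement and the punctured link spheres are connected.

To sum two embeddings, remove the interiors of standard balls of the same kind. Then glue the boundary spheres, reversing orientation and matching the marked vertices. There are at most two marked points, so any two gluing maps are isotopic relative to them. The isotopy extends over a collar that is pinched at the marked points and otherwise misses the graph.

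Thus any tree of such sums defines a map $\prod_t\mathcal E(G_t)\to\mathcal E(G)$ independent of all choices. In particular, this map commutes with isomorphisms of the gluing data and with mirror image.

Choose a stabilizer-fixed class for one piece in each orbit, and translate it to the others. This gives an $H$-fixed family of classes. Sum along spindles to obtain the blocks. Sum along the block–cut-vertex trees, with a one-point graph at each cut vertex, to obtain the components. Finally, sum all components with one copy of the empty graph in $S^3$. The empty graph, a point and a single edge each have only one embedding class. Hence the resulting class is $H$-fixed. ∎

Every signed action on a bond is realizable. Indeed, embed the bond as the suspension of a finite subset of $S^2$. Every permutation of that subset is induced by homeomorphisms of $S^2$ of either degree, and the two suspension points can be exchanged. Orthogonal actions are clearly realizable. So Lemma 5 proves the "if" part of Theorem 1.

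## 3. A canonical reduction

Let $G$ be 2-connected and put $\Gamma=f(G)$. A *pocket* is the closed complement $K$ of a solid torus whose interior contains $\Gamma$. Its *longitude* is the slope on $\partial K$ that is null-homologous in $K$. To *untwist* $K$, replace it by a solid torus whose meridian is that longitude. The ambient manifold is again an oriented $S^3$, so we obtain a class $f^K\in\mathcal E(G)$.

If $\partial K$ compresses in $S^3-\Gamma$, then either $K$ is a solid torus or $\Gamma$ lies in a ball disjoint from $K$. In both cases $f^K=f$. Otherwise we call $K$ *essential*. Since $\Gamma$ is connected, every incompressible torus in $S^3-\Gamma$ bounds an essential pocket. Call $f$ *reduced* if there is no such torus.

**Lemma 6.** *Exactly one reduced class $f^*$ can be reached from $f$ by untwistings. Consequently $(f^K)^*=f^*$ and $(h\cdot f)^*=h\cdot f^*$.*

*Proof.* For a cycle, $f^*$ is the unknot. Assume $G$ is not a cycle. The exterior $M$ of $\Gamma$ is then irreducible, with boundary of genus at least two.

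*Termination.* A knot exterior $K$ has a degree-one map to the solid torus replacing it that is the identity on the boundary. Extend this map by the identity over the rest of $M$, and double along $\partial M$. We obtain a degree-one map between the doubles of the two exteriors.

If $K$ is essential, its longitude is nontrivial in $\pi_1M$. It is therefore nontrivial in the double, which retracts to $M$. The map kills this longitude. By (D), there is no infinite sequence of essential untwistings.

*Uniqueness.* In the torus decomposition of $M$, the piece containing $\partial M$ is not Seifert, so it is atoroidal. Its other boundary components bound disjoint pockets $K_1,\dots,K_m$. Let $f'$ be the result of untwisting all of them. This can be done one pocket at a time, since a nontrivial knot exterior has solid torus complement however it is embedded in $S^3$.

By (A), any essential pocket $K$ can be isotoped into some $K_i$. Untwisting $K$ turns $K_i$ into a pocket $K_i'$. It has the same longitude, because there is a degree-one map $K_i\to K_i'$ that is the identity on the boundary. Untwisting $K_i'$ and the other $K_j$ now gives $f'$.

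So any two essential untwistings of $f$ can be continued to a common class. Together with termination, this gives uniqueness by Newman's diamond lemma. ∎

We need one consequence.

**(∗)** *Suppose two embeddings agree outside a ball $B$, and each meets $B$ only in the edge $e$, as a properly embedded arc. Then they have the same reduction.*

Indeed, the exterior of the arc in $B$, slightly shrunk, is a pocket. Untwisting it makes the arc unknotted in $B$.

Let $E$ be the edge set of $G$. Say that $f$ *cuts off* a nonempty proper subset $A\subset E$ if some sphere meets $\Gamma$ in exactly two vertices and separates the edges of $A$ from the other edges. Call these two vertices the *terminals* of $A$.

Any two edges of $G$ lie on a common cycle. So both $A$ and $E-A$ contain paths joining the terminals, and replacing either set by a single edge gives a 2-connected graph.

**Lemma 7.** *Suppose an $H$-fixed class $f$ cuts off $A$, and the distinct translates $A_1,\dots,A_k$ of $A$ are disjoint. Let $G_A$ be $A$ with a new edge joining its terminals. Let $G'$ be obtained from $G$ by replacing each $A_i$ by an edge joining its terminals. Then the actions of the stabilizer $H_A$ on $G_A$ and of $H$ on $G'$ are realizable.*

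*Proof.* A path $p\subset E-A$ joining the terminals gives an embedding $f_p$ of $G_A$. By (∗), $f_p^*$ is independent of $p$. For $h\in H_A$ we have $h\cdot f_p=f_{hp}$. Lemma 6 gives $h\cdot f_p^*=f_{hp}^*=f_p^*$.

Similarly, a choice $q=(q_1,\dots,q_k)$ of paths $q_i\subset A_i$ joining terminals gives an embedding $f_q$ of $G'$. Since $f$ is $H$-fixed, it cuts off every $A_i$. Changing one path at a time and applying (∗) shows that $f_q^*$ is independent of $q$. Hence it is $H$-fixed. ∎

## 4. Proof of Theorem 1

**Proposition 8.** *Let $G$ be 2-connected, of minimum degree at least three, and not a bond. Let $f$ be reduced and $H$-fixed. Then either the action is orthogonal, or $f$ cuts off a set $A$ with $2\le|A|\le|E|/2$ whose distinct translates are disjoint.*

*Proof.* Build a regular neighbourhood of $\Gamma$ from balls $N_v$ around the vertices and tubes around the edges. The boundary of the exterior $M$ consists of planar surfaces $F_v\subset\partial N_v$ and annuli $C_e$. Put $F=\bigcup_v F_v$.

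The surface $F$ is incompressible. Otherwise a compressing disk, coned off in $N_v$, would show that $v$ is a cut vertex.

Let $D$ be the double of $M$ along $F$, and let $r$ be the doubling involution. Then $D$ is irreducible, and $\pi_1M$ injects into $\pi_1D$. The boundary of $D$ consists of one incompressible torus $T_e$ for each edge.

Each $h\in H$ is induced by a homeomorphism that we may take to preserve $M$ and to permute the $F_v$ and $C_e$. Let $\hat h:D\to D$ be its double.

**Case 1: the family of tori in (A) for $D$ is nonempty.**

Choose the family $r$-invariant, and let $T$ be a member. Since $f$ is reduced, $T$ meets $F=\operatorname{Fix}r$. Hence $rT=T$. The intersection is transverse, since a tangency would force the involution $r|_T$ to be the identity. Thus $T$ is the double of an annulus $Q\subset M$. Its boundary curves $c_1,c_2\subset F$ are nontrivial in $\pi_1M$.

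We use the following observation twice. Suppose $Y\subset M$ is the closed complement of a solid torus in $S^3$ with meridian $c_1$. Since $c_1$ is nontrivial in $\pi_1M$, the torus $\partial Y$ does not compress outside $Y$ in $S^3-\Gamma$. Since $f$ is reduced, $Y$ must be a solid torus, and $c_1$ runs once along it.

Suppose first that $c_1$ and $c_2$ lie on the same $F_v$. They cut $\partial N_v$ into an annulus $Q'$ and two disks, each of which meets $\Gamma$. The annulus $Q$ cuts $S^3-\operatorname{int}N_v$ into a region $Y$ bounded by $Q\cup Q'$ and a ball $Z$ adjacent to the two disks.

The set $\Gamma-\operatorname{int}N_v$ is connected and meets $Z$, so $Y\subset M$. The complement $N_v\cup Z$ of $Y$ is a solid torus with meridian $c_1$. By the observation, $Q$ is parallel to $Q'\subset F$. Then $T$ bounds a solid torus in $D$, a contradiction.

So $c_1$ and $c_2$ lie on different vertex spheres. Coning them to the two vertices gives a sphere that divides $E$ into nonempty sets $A$ and $E-A$. Label them so that $|A|\le|E|/2$. If $A=\{e\}$, the observation applies to the region between $Q$ and $C_e$. It shows that $T$ is parallel to $T_e$, contrary to minimality of the family. Hence $|A|\ge2$.

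The torus $T$ separates the boundary tori indexed by $A$ from the others, and $\hat h(T)$ does the same for $hA$. By uniqueness in (A), $\hat h(T)$ can be isotoped off $T$. Therefore one of
$$A\cap hA,\qquad A-hA,\qquad hA-A,\qquad E-(A\cup hA)$$
is empty. Since $|hA|=|A|\le|E|/2$, the sets $A$ and $hA$ are equal or disjoint.

**Case 2: $D$ is Seifert fibred.**

Each $F_v$ is incompressible and has negative Euler characteristic, so it is isotopic to a horizontal surface [Ha]. It therefore meets every boundary torus. Thus every vertex lies on every edge, and $G$ is a bond, contrary to hypothesis.

**Case 3: $D$ is hyperbolic.**

By (B), take $r$ to be an isometry, and let $g_h$ be the isometry isotopic to $\hat h$. It commutes with $r$, so it preserves $F$. It has degree $\varepsilon(h)$ and permutes the cusps as $h$ permutes the edges. Since $G$ is not a bond, each $F_v$ is determined by the cusps it meets. Hence $g_hF_v=F_{hv}$.

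Orient the $F_v$ as parts of $\partial M$. Their classes in $H_2(D,\partial D)$ have infinite order, and $(g_h)_*[F_v]=\hat h_*[F_v]=\varepsilon(h)[F_{hv}]$. Exchanging the two halves of $D$ would give the opposite sign. Thus $g_h$ preserves $M$.

Truncate the cusps equivariantly. The $g_h$ generate a finite group acting on $M$. It acts by Euclidean isometries on the annuli $C_e$, so the action extends linearly over the tubes. Finite smooth actions on $S^2$ are conjugate to orthogonal ones, so the action extends over the balls $N_v$ as well.

We obtain a smooth finite action on $S^3$ that preserves a copy of $G$ made of tube cores and radii. On this copy $g_h$ induces $h$. By (C), we may assume $g_h\in O(4)$.

A periodic element of $SO(4)$ inducing the identity automorphism fixes the graph pointwise. It then fixes a tripod, so it is the identity. Hence $h\mapsto g_h$ is a homomorphism. After parametrizing the edges equivariantly, we see that the action is orthogonal. ∎

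*Proof of the "only if" part of Theorem 1.* Realizability passes to each block with its stabilizer. A splitting of one block can be translated around its orbit. So assume $G$ is 2-connected, and induct on $|E|$.

If $G$ is a bond, there is nothing to prove. A signed action on a cycle is orthogonal: if $\rho_0:H\to O(2)$ describes the action, use $\rho_0\oplus1\oplus(\varepsilon\det\rho_0)$.

Otherwise, Lemma 6 gives a reduced $H$-fixed class $f$. If $G$ has a vertex of degree two, let $A$ be a maximal path through it whose interior vertices have degree two. A thin spindle cuts off $A$, and distinct translates of $A$ are edge-disjoint. If $G$ has no such vertex, Proposition 8 either finishes the proof or supplies a set $A$.

In both cases $2\le|A|\le|E|-2$. The graphs $G_A$ and $G'$ of Lemma 7 therefore have fewer edges than $G$, and their actions are realizable. By induction they have splittings of the required kind. Translate the splitting of $G_A$ around the orbit of $A$, and attach the copies to the splitting of $G'$ along the new edges. This is the required invariant splitting of $G$. ∎

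In a simple 3-connected graph, no set $A$ with $2\le|A|\le|E|-2$ can be cut off. Lemma 6 and Proposition 8 therefore give the signed form of the known rigidity theorems.

**Corollary 9.** *Every realizable signed action on a simple 3-connected graph is orthogonal.*

## 5. Proof of Theorem 2

The next lemma is a version of the edge embedding lemma used in [FF].

**Lemma 10.** *Let a finite group $H\subset O(4)$ containing no reflection act on a graph $P$. Let $S\subset P$ and $\Sigma\subset S^3$ be the sets of points with nontrivial stabilizer. Then $P$ embeds equivariantly in $S^3$ if and only if $S$ embeds equivariantly in $\Sigma$.*

*Proof.* Necessity is clear. For sufficiency, subdivide so that no edge is inverted. Then $S$ is a subgraph, and $H$ permutes the remaining vertices and edges freely.

The set $\Sigma$ is a finite union of circles and points, so $S^3-\Sigma$ is connected. Place one vertex from each remaining orbit generically, and translate. Then draw one edge from each remaining orbit as a generic polygonal arc. The interiors of these arcs miss $\Sigma$ and the vertices, and project to disjoint embedded arcs in the 3-manifold $(S^3-\Sigma)/H$. Their translates complete the embedding. ∎

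**Lemma 11.** *Let $P$ have a vertex of degree at least three, and let $\alpha$ be an automorphism whose order $n$ is a power of $2$. Consider isometries $g\in O(4)$ of $2$-power order that induce $\alpha$ on some embedding of $P$.*

*There is one with $\det g=-1$ if and only if $\alpha$ has type (M), (I) or (R). There is one with $\det g=1$ if and only if $\alpha$ has type (T). One can take $g$ of order $2$ in type (M), and of order $n$ otherwise.*

*Proof.* Suppose $g$ exists. Then $g^n$ fixes a tripod, so it is the identity or a reflection. In the latter case $n$ is odd, so $n=1$. Thus $g$ is a reflection or has order $n$.

If $\det g=-1$, there are coordinates on $\mathbb C\times\mathbb R^2$ in which $g(z,s,t)=(\zeta z,s,-t)$.

- If $\zeta=1$, then $g$ fixes a sphere and exchanges its sides. This gives (M).
- If $\zeta=-1$, then $g$ has two fixed points. This gives (I).
- Otherwise $n\ge4$. The points of period less than $n$ form the circle $z=0$, which $g$ reflects. This gives (R).

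If $\det g=1$, write $g(z,w)=(\zeta z,\xi w)$ on $\mathbb C^2$, where $\zeta$ has order $n$ and $\xi$ has order $d$ dividing $n$. If $d=n$, the action is free. Otherwise the points of smaller period form the circle $z=0$, and all have period $d$. This gives (T).

For the converse in type (M), embed $\operatorname{Fix}\alpha$ in a great sphere. The components of the rest are exchanged in pairs. Embed one from each pair on one side of the sphere, in general position, and reflect.

For the other types, take $g$ as above. By Lemma 10 it suffices to embed $S$ equivariantly in $\Sigma$. This is immediate in type (I).

In type (R), if $S$ is a circle then $\alpha$ acts on it as a reflection. If $S$ is a linear forest, at most two components are invariant, and each of these is a point or a reflected arc. The others are exchanged in pairs. In either case $S$ embeds equivariantly in a reflected circle.

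In type (T), we may assume $S$ is nonempty, with common period $d$. If $S$ is a circle, the action on it is conjugate to a rotation of order $d$, which we take as $\xi$. If $S$ is a linear forest, $\mathbb Z/d$ permutes its components freely, because a map of an arc to itself has a fixed point. So $S$ again embeds equivariantly in a rotated circle. ∎

*Proof of Theorem 2.* Replacing an orientation-reversing homeomorphism by an odd power, we may assume that the automorphism it induces has $2$-power order. So $G$ has an achiral embedding if and only if there is a realizable signed action of a cyclic $2$-group whose generator $\sigma$ has sign $-1$.

In an invariant splitting, the stabilizer of a piece of period $k$ is generated by $\sigma^k$. Its sign is $-1$ exactly when $k=1$. Now apply Theorem 1, Lemma 11, and the fact that all signed actions on cycles are orthogonal. ∎

The same proof applies to graphs with coloured vertices and edges, such as molecular graphs. One simply requires $\sigma$ to preserve the colours.

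## 6. Proof of Theorem 3

Lemma 11 gives (c)⇒(a). For (a)⇒(b), isotope the orientation-reversing homeomorphism, away from the graph, so that it fixes a point $\infty$ off the graph. It then acts by $-1$ on the second cohomology of the two-point configuration space of $\mathbb R^3$.

Assume (b). If $G$ is planar, the identity has type (M). So let $G$ be nonplanar. We use two known facts.

1. For a subdivision of $K_5$ or $K_{3,3}$, the Wu class lies in a group $\mathbb Z$ and is odd. It is Simon's invariant [Ta]. This holds for wild embeddings too, by approximation.
2. For a nonplanar simple 3-connected graph, $X$ is connected and $H_1(X)\to H_1(G\times G)$ is an isomorphism. The map is onto by [BF], and its source is free of the same rank as its target by [KP].

By the second fact, every map $X\to U(1)$ has the form
$$a(x)\,b(y)\,e^{2\pi i w(x,y)}, \tag{1}$$
where $w$ is real and continuous, and $a,b:G\to U(1)$ are unique up to homotopy.

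Replace $\sigma$ by an odd power so that its order $n$ is a power of $2$. We still have $\sigma^*u=-u$, where $\sigma$ acts diagonally on $X$. By the first fact and Kuratowski's theorem, $\operatorname{Fix}\sigma$ is planar. In particular $n\ge2$.

**Step 1: lift the symmetry to a line bundle.** Let $\tau(x,y)=(y,x)$. Let $L$ be the pullback under $\varphi_f$ of the tautological Hermitian line bundle on $S^2=\mathbb{CP}^1$.

The map $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$ covers the antipodal map and has square $-1$. It gives an antilinear isometry $J$ of $L$ covering $\tau$, with $J^2=-1$. Since $c_1(L)=\pm u$ and $\sigma^*u=-u$, there is also an antilinear isometry $s$ of $L$ covering $\sigma$.

Regard functions $X\to U(1)$ as automorphisms of $L$, and write $s^{-1}Js=Jk$. Squaring gives $k\circ\tau=k$. By (1), $k=b(x)b(y)e^{2\pi iw}$ for some $b$ and $w$. The function $w\circ\tau-w$ is integer-valued, hence constant. It is odd under $\tau$, hence zero.

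Put $m=\overline{b(x)}\,e^{-\pi iw}$. Then
$$(sm)^{-1}J(sm)=J\,(m\circ\tau)\,k\,m=J.$$
Replacing $s$ by $sm$, we may assume that $s$ and $J$ commute.

**Step 2: normalize $s^n$.** Since $n$ is even, $s^n$ is a function $\Phi:X\to U(1)$. It commutes with $J$ and $s$, so $\Phi\circ\tau=\Phi\circ\sigma=\bar\Phi$. Its class in $H^1(G)\oplus H^1(G)$ is therefore $(\xi,-\xi)$, with $\sigma^*\xi=-\xi$.

Represent $\xi$ by a harmonic map $a:G\to U(1)$. This is obtained by integrating the unique real cocycle in the class $\xi$ that is orthogonal to all coboundaries. It is unique up to a constant factor. Hence $(a\circ\sigma)\,a$ is constant, and after rescaling we have $a\circ\sigma=\bar a$.

Write $\Phi=a(x)\overline{a(y)}\,e^{2\pi iw}$. Then $w+w\circ\tau$ is an integer constant. Subtracting half of it from $w$ gives
$$\Phi=c\,a(x)\overline{a(y)}\,e^{2\pi iw},\qquad c=\pm1,\qquad w\circ\tau=-w.$$
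Now $w+w\circ\sigma$ is an integer constant that is odd under $\tau$, so it is zero. Therefore $e^{-2\pi iw/n}$ commutes with both $s$ and $J$. Multiplying $s$ by this function, we obtain
$$sJ=Js,\qquad J^2=-1,\qquad s^n=c\,a(x)\overline{a(y)}. \tag{2}$$

We will use the fact that an antilinear isometry of a complex line has square $1$.

**Step 3: the case $n=2$.** If $x\ne y$ are fixed by $\sigma$, then $s$ preserves the fibre over $(x,y)$. Hence $c\,a(x)\overline{a(y)}=1$. Also $a=\pm1$ on $\operatorname{Fix}\sigma$. If $c=-1$, there are therefore at most two fixed points, and $\sigma$ has type (I).

Suppose $c=1$. For $x\notin\operatorname{Fix}\sigma$, the linear map $sJ$ acts on the fibre over $(x,\sigma x)$ by a scalar $\theta(x)$. By (2), $\theta(x)^2=-a(x)^2$. Commutation with $J$ gives $\theta(\sigma x)=\overline{\theta(x)}$.

So $\eta=\theta/(ia)$ is a continuous function $G-\operatorname{Fix}\sigma\to\{\pm1\}$ with $\eta\circ\sigma=-\eta$. No component of $G-\operatorname{Fix}\sigma$ is invariant, and $\sigma$ has type (M).

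**Step 4: the case $n\ge4$.** Let $x$ have period $d\ge4$, and put $y=\sigma^{d/2}x$. The antilinear isometry $s^{d/2}J$ preserves the fibre over $(x,y)$, so $s^d=-1$ on that fibre. Since $a(y)=a(x)$, equation (2) gives $c=(-1)^{n/d}$.

Some point has period $n$, so $c=-1$. It follows that no point has period $d$ with $4\le d<n$. Thus $S=\operatorname{Fix}\sigma^2$.

For distinct $x,y\in S$, the linear map $s^{n/2}$ acts on the fibre over $(x,y)$ by a scalar $\theta(x,y)$. By (2),
$$\theta(x,y)^2=-a(x)\overline{a(y)},\qquad \theta(y,x)=\theta(\sigma x,\sigma y)=\overline{\theta(x,y)}.$$
On triples of distinct points of $S$, define
$$\omega(x,y,z)=\theta(x,y)\,\theta(y,z)\,\theta(z,x).$$
Then $\omega^2=-1$, so $\omega$ is locally constant with values $\pm i$. It changes sign when two arguments are exchanged, and when $\sigma$ is applied to all three.

If $S$ contained a tripod, or a circle and a further point, we could exchange two of three points by a motion without collisions. This is impossible, so $S$ is a linear forest or a circle. The sign change under $\sigma$ excludes three fixed points. It also excludes a free action on a circle $S$, since such an action is isotopic to the identity. Hence $\sigma$ has type (R). ∎

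## 7. Proof of Theorem 4

We show that having an achiral embedding is NP-complete.

**Membership in NP.** Pieces with two edges can be removed equivariantly from a splitting, unless the block itself has two edges. For a block $B$ with pieces $P$,
$$\sum_P(|E(P)|-2)=|E(B)|-2.$$
So Theorem 2 provides a certificate with linearly many vertices and edges. Its conditions, including planarity, can be checked in polynomial time.

**Hardness.** We reduce from 3-SAT. Encoding satisfying assignments as fixed-point-free involutions is an idea of Lubiw [Lu].

Assume that every clause has three distinct variables and that every variable occurs. Repeat each clause three times, and number the clauses $1,\dots,q$. Let clause $j$ have variables $i(j,1),i(j,2),i(j,3)$ and falsifying assignment $c_j\in\mathbb F_2^3$. Build a connected graph $W$ as follows.

1. For each variable $i$ and bit $b$, take a path $Y_i^b$ with one vertex for each occurrence $(j,k)$ of $i$.
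2. For each clause $j$, take the binary tree with nodes $t_j(w)$, where $w$ is a binary word of length at most three. Subdivide the edge from each nonroot node $t_j(w)$ to its parent by a vertex $m_j(w)$.
3. For each occurrence $(j,k)$ and bit $b$, take a binary tree of depth $k-1$. Join its root to the vertex $(j,k)$ of $Y^b_{i(j,k)}$. Join its leaf labelled $w$ to $m_j(wb)$.
4. Take a path $z_0\cdots z_q$, and join $z_j$ to $t_j(\varnothing)$ for $j\ge1$. Take a copy of $K_{3,3}$, subdivide one edge, and join the new vertex to $z_0$.

Colour each vertex in steps 1–3 by its role, its indices $i,j,k$ and its depth, forgetting only the values of bits. Give the vertices in step 4 distinct new colours.

An assignment $x$ acts on $W$ by adding $x_i$ to every bit that refers to variable $i$. Here the $k$-th letter of a word belonging to clause $j$ refers to variable $i(j,k)$.

These are all the colour-preserving automorphisms of $W$. Indeed, any such automorphism sends $Y_i^0$ to $Y_i^{x_i}$ for some $x_i$. By step 3, it then adds $x_{i(j,k)}$ to the last letter of each word of length $k$ in the tree of clause $j$. It also preserves the prefix relation, and this determines it everywhere.

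Take two copies $W,W'$. Add the edges $z_qz_0'$ and $z_q'z_0$, which close the two paths of step 4 into a cycle $C$. Also join $t_j(w)$ to $t_j'(w+c_j)$ whenever $|w|=3$. Call the result $G_0$. All its degrees are two or three.

The added edges can be recognized from the colours of their ends. So a colour-preserving automorphism either preserves $W$ and $W'$ or exchanges them. If it preserves them, it fixes a subdivided $K_{3,3}$ pointwise. By Corollary 9 and Lemma 11, it cannot be realized with degree $-1$.

If it exchanges them, it has the form $v\mapsto(x\cdot v)'$, $v'\mapsto y\cdot v$. Preserving the added edges forces $x=y$. Call the resulting involution $\sigma_x$. It fixes no vertex, and it inverts exactly the edges $t_j(w)\,t_j'(w+c_j)$ of the clauses falsified by $x$.

- If $x$ satisfies the formula, $\sigma_x$ has no fixed point. It has type (I), so it is realized with degree $-1$.
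- If $x$ falsifies a clause, the three copies of that clause give three disjoint paths joining antipodal vertices of $C$, each reversed by $\sigma_x$. Together with $C$ they form an invariant subdivision of $K_{3,3}$. On it, $\sigma_x$ has three fixed points with connected complement. This is neither type (M) nor type (I), so $\sigma_x$ cannot be realized with degree $-1$.

Finally we remove the colours. Number them by positive integers. Replace each edge $uv$ by a path $u\,a\,b\,v$, and attach pendant paths at $a$ and $b$ whose lengths are the colours of $u$ and $v$.

The resulting graph $G$ is simple and connected, has maximum degree three, and has polynomial size. Repeatedly deleting leaves recovers the subdivided $G_0$, and the pendant paths identify its original vertices and their colours. So the automorphisms of $G$ are exactly the extensions of the colour-preserving automorphisms of $G_0$. Fixed-point-free involutions extend to fixed-point-free involutions. Hence $G$ has an achiral embedding if and only if the formula is satisfiable. ∎
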